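\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\fe}{\mathfrak e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ka}{\kappa}
\newcommand{\vr}{\varrho}

\begin{document}

\title[Coexistence in the Cyclic Reaction-Diffusion Model]{Coexistence in the Cyclic Bimolecular Reaction-Diffusion Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a stochastic reaction-diffusion system on $\Z^d$ with $N$ particles per site, whose three species react according to the rock-paper-scissors network. Its mean field limit is neutral: the homogeneous solutions are periodic, and the fate of the species is decided by fluctuations. We prove that for $d\le4$, for all cyclic reaction rates, every diffusion coefficient and all large $N$, there is a stationary distribution in which the three species coexist. Moreover, the mean field oscillations die out. After a time $o(N)$, and at all later times, the local concentrations are close to the interior equilibrium with high probability. For $d\ge5$ the same holds when diffusion is slow. The key ingredient is a dissipation inequality. Because the period depends on the amplitude, noise creates phase gradients, and smoothing these gradients damps the oscillation faster than the noise excites it.
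\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of a system of particles which move in space and react in pairs. There are three species, and each of them consumes the next one:
\begin{equation}\label{rps}
S_1+S_2\to2S_1,\qquad S_2+S_3\to2S_2,\qquad S_3+S_1\to2S_3 .
\end{equation}
This is the rock-paper-scissors, or cyclic Lotka-Volterra, network. Every site of $\Z^d$ carries $N$ particles. Two particles at the same site react at a rate of order $1/N$, and two particles at neighboring sites trade places at rate $D/N$. The main result (Theorem \ref{main}) says that if $d\le4$ and $N$ is large but fixed, then the three species coexist for all time, and the local concentrations settle near the interior equilibrium of the rate equations. The three reaction rates and $D>0$ are arbitrary.

The general system is defined in Section \ref{setting}. To see what is at stake, suppose that each reaction in \eqref{rps} has rate $1/N$ per pair, and let $u_k(x)$ be the fraction of species $k$ at the site $x$. As $N\to\infty$ on a bounded time interval, these fractions converge to a solution of
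\begin{equation}\label{special}
\partial_tu_k=D\Delta u_k+u_k(u_{k+1}-u_{k-1}),\qquad k\in\Z/3\Z .
\end{equation}
The homogeneous solutions conserve $u_1u_2u_3$ and are periodic in time. Thus the mean field limit neither favors nor forbids coexistence. At an isolated site the fluctuations are destructive. A direct computation with the generator gives
\[
\EE[u_1u_2u_3](t)=e^{-3t/N}\,u_1u_2u_3(0),
\]
and a species is lost on the time scale $N$. We show that on the infinite lattice the fluctuations have the opposite effect, and that they act faster.

Mean field limits of stochastic reaction networks go back to Kurtz \cite{Ku} in the well-mixed case. Reaction-diffusion equations were derived from lattice systems by De Masi, Ferrari and Lebowitz \cite{DFL} and by Durrett and Neuhauser \cite{DN}. Lim, Lu and Nolen \cite{LLN} proved quantitative propagation of chaos for all bimolecular networks of Brownian particles with pair rates of order $1/N$, using the relative entropy method of Jabin and Wang \cite{JW}. See \cite{IMS,ILS} for other reaction mechanisms and other motions. Our system is a lattice analogue of the one in \cite{LLN}, and each reaction in \eqref{rps} is a copy of the basic example of that paper.

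These limit theorems concern bounded time intervals. One of their principal uses, recalled in \cite{LLN}, is to find the phases of the particle system at fixed $N$. This has been done for many models by block constructions \cite{DN,D95,D02,CDP,D14}. The method requires that the limit equation strictly improve a good region, for instance through a front of positive speed or a strict Lyapunov function. For \eqref{special} there is no such improvement, since a homogeneous solution keeps its amplitude forever. Cyclic competition is accordingly the unresolved third case in Durrett's survey \cite{D09} of coexistence in spatial models. Coexistence has been observed in simulations \cite{Ta,DL,PA} and in experiments on bacteria \cite{KRFB}, and extinction in the well-mixed model is analyzed in \cite{RMF}. Rigorous results for one particle per site in dimension one are in \cite{BG}. We are not aware of an earlier proof of coexistence for the network \eqref{rps} in a translation invariant model on $\Z^d$, in any dimension.

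Our proof follows the first integral $G$ of the rate equations, which is concave and is largest at the equilibrium. Let $\cL$ be the generator and $\cE$ the squared lattice gradient of the concentrations. Where no species is rare,
\begin{equation}\label{intro-ineq}
(\cL-D\Delta)G\ge c\,\cE-C/N .
\end{equation}
The use of such functions as supersolutions is classical \cite{D02}. Here the two terms on the right are of the same order, and we have to show that the first one wins. The reason is that the period depends on $G$. A fluctuation of $G$ which has lasted for a time $t$ has produced a phase shift $t$ times as large. Summing over the past suggests that $\cE$ is at least of order $N^{-1}\int_1^\infty t^2\,t^{-1-d/2}dt$, and this integral diverges exactly when $d\le4$. That noise and an amplitude-dependent frequency can stabilize neutral cycles was proposed, without proof, by Abta, Schiffer and Shnerb \cite{ASS}. We turn it into an inequality for the generator (Lemma \ref{key}), by means of a quadratic form of the kind used in hypocoercivity \cite{Vi}.

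The second difficulty is that \eqref{intro-ineq} fails where a species is rare, while a good region must be able to invade arbitrary surroundings. The dependence of the period on $G$ resolves this too. It forces averages of $G$ over a time $\tau$ to have gradient $O(1/\tau)$, much less than the $O(\tau^{-1/2})$ given by diffusion. As a result a lower bound on $G$ spreads in space, with losses that are summable over scales (Proposition \ref{spread}).

The argument needs $N$ to be large, the reactions to be on-site, and the species to have equal mobility. It does not settle the nearest-neighbor model with one particle per site, nor the Brownian model of \cite{LLN}.

Section \ref{setting} defines the system and states the main result. In Section \ref{generator} we compute the action of the generator on the amplitude and on the phase gradient. The main result is proved in Section \ref{proof}, and the dissipation inequality used there is proved in Section \ref{diss}. The appendix (Section \ref{appen}) shows that the period is strictly monotone.

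\section{Settings and the Main Result}\label{setting}

\subsection{The cyclic reaction network}
Species are indexed by $k\in\Z/3\Z$. For $k\ne l$, the reaction $S_k+S_l\to2S_k$ has a rate constant $\lambda_{kl}\ge0$. We assume that the network is \emph{cyclic}:
\begin{equation}\label{cyclic}
\beta_k:=\lambda_{k,k+1}-\lambda_{k+1,k}>0\qquad\text{for all }k .
\end{equation}
On the simplex $\Sigma=\{v\in[0,1]^3:v_1+v_2+v_3=1\}$, the rate equations are
\begin{equation}\label{ode}
\dot v=f(v),\qquad f_k(v)=v_k(\beta_kv_{k+1}-\beta_{k-1}v_{k-1}).
\end{equation}
Put $\beta=\beta_1+\beta_2+\beta_3$. The only interior equilibrium is $a=(a_k)$, where $a_k=\beta_{k+1}/\beta$. Since $\sum_ka_kf_k(v)/v_k=0$, the function
\[
G(v)=\prod_k(v_k/a_k)^{a_k}
\]
is a first integral. It is concave, it satisfies $\min_kv_k\le G(v)\le1$, it vanishes on the boundary of $\Sigma$, and it equals $1$ only at $a$. Each level set $\{G=g\}$ with $0<g<1$ is a periodic orbit.

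\subsection{Notations}
Let $\fe_1,\fe_2,\fe_3$ be the vertices of $\Sigma$. The symbol $\partial$ denotes differentiation on $\Sigma$. For a function $h$ on $\Z^d$ and a lattice unit vector $e$, we write
\[
\nabla_eh(x)=h(x+e)-h(x),\qquad \Delta h(x)=\sum_{y\sim x}\big(h(y)-h(x)\big).
\]
The ball $B(x,r)\subset\Z^d$ is taken in the maximum norm, and $\N=\{0,1,\dots\}$.

\subsection{The stochastic reaction-diffusion system}
Fix $d\ge1$, $D>0$ and $N\ge2$. A configuration $u$ assigns to each $x\in\Z^d$ the vector $u(x)\in\Sigma\cap N^{-1}\Z^3$ of the fractions of the three species at $x$. For $k\ne l$ there are two kinds of transitions.
\begin{enumerate}
\item \emph{Reaction.} At rate $N\lambda_{kl}u_k(x)u_l(x)$, the vector $(\fe_k-\fe_l)/N$ is added to $u(x)$.
\item \emph{Exchange.} For each edge $\{x,y\}$, at rate $NDu_k(x)u_l(y)$, a particle of species $k$ at $x$ trades places with a particle of species $l$ at $y$.
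\end{enumerate}
The rates are bounded and have finite range, so they define a Feller process $(u_t)_{t\ge0}$ on a compact space \cite{Li}. The drift of $u(x)$ is $D\Delta u(x)+f(u(x))$. A species that is absent never reappears.

\subsection{Main result}

\begin{theorem}\label{main}
Assume \eqref{cyclic} and let $\varepsilon>0$. There is $D_0\in(0,\infty]$, depending on $d$, $\varepsilon$ and the rates, with $D_0=\infty$ when $d\le4$, such that the following holds for every $D\in(0,D_0)$ and all sufficiently large $N$.
\begin{enumerate}
\item[(i)] If initially every species has fraction at least $\varepsilon$ at every site, then
\[
\PP\big(|u_t(x)-a|>\varepsilon\big)\le\exp(-N^{1/30})\qquad\text{for all }x\in\Z^d\text{ and all }t\ge\varepsilon N .
\]
\item[(ii)] If the initial configuration contains at least one particle of each species, then with positive probability all three species are present at all times.
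\end{enumerate}
\end{theorem}

\begin{corollary}[Coexistence]\label{coex}
In the setting of Theorem \ref{main}, let $\varepsilon<\min_ka_k$. There is a translation invariant stationary distribution $\nu$ under which each species almost surely has infinitely many particles, and $\nu(|u(0)-a|>\varepsilon)\le2\exp(-N^{1/30})$.
\end{corollary}

\begin{proof}
Start from a constant configuration allowed in (i), and let $\nu'$ be a limit point of the time averages of the law of $u_t$. It is stationary and translation invariant, and it gives probability at most $\exp(-N^{1/30})$ to $\{|u(0)-a|>\varepsilon\}$. This event contains the set $E$ of configurations that lack a species. The process never leaves $E$, so $\one_E\nu'$ is stationary, and hence so is $\nu=\nu'(\,\cdot\,|E^c)$. By translation invariance, a species which is present has infinitely many particles.
\end{proof}

\begin{rem}
1. The limits $N\to\infty$ and $t\to\infty$ do not commute. Suppose that $u_0(x)$ does not depend on $x$ and tends to an interior point $v\ne a$. By Gr\"onwall's lemma, for each fixed $t$ the vector $u_t(x)$ converges to the periodic solution of \eqref{ode} starting at $v$. For $d\le4$, the theorem shows that this approximation has broken down by time $\varepsilon N$, for every $\varepsilon>0$.

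\medskip
2. The proof of (i) uses the exchanges only through their drift $D\Delta u$, their range, and the sizes of their jumps and rates. So (i) and Corollary \ref{coex} also hold for stepping stone migration, in which each particle is replaced by a copy of a given particle at a neighboring site at rate $D/N$.
\end{rem}

\section{Infinitesimal Generator of the Process}\label{generator}

From now on we fix $\ka\in(0,1/12)$, measure time in units of $1/D$, and put
\[
n=DN .
\]
Positive constants $c,C$ depend only on $d$, $\ka$, the rates $\lambda_{kl}$ and $\max\{D,1\}$, unless a further dependence is indicated. The same applies to $O(\cdot)$. ``Large $N$'' means $N$ above a threshold which may depend on every parameter chosen before.

A \emph{local field} is a family $h(x)=h(x;u)$ obtained by translating a function of finitely many sites. We write $h_t(x)=h(x;u_t)$, and $\delta h$ for the change of $h$ in a transition. A function on $\Sigma$ defines a local field, as in $G(x)=G(u(x))$.

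A transition changes $u$ by $O(1/N)$, and the transitions that involve a given site have total rate $O(N/D)$. By Taylor's formula, if $h$ is a smooth function of $u$ at one or two sites, the generator satisfies
\begin{equation}\label{taylor}
\cL h=\sum_y\frac{\partial h}{\partial u(y)}\cdot\big(\Delta u(y)+D^{-1}f(u(y))\big)+O(1/n).
\end{equation}
Here the implied constant also involves the second derivatives of $h$ within distance $2/N$ of the current state.

Define the local energy
\[
\cE(x)=\one\{G(x)\ge\ka/8\}\sum_{y\sim x}|u(y)-u(x)|^2 .
\]
If a ball $B$ of radius $r$ contains a site at which $G\ge\ka/4$, then
\begin{equation}\label{osc}
|u(y)-u(z)|^2\le C_r\sum_{x\in B}\cE(x)\qquad\text{for all }y,z\in B .
\end{equation}
Indeed, if the sum is below a small constant depending on $r$, then $G$ stays above $\ka/8$ along the shortest paths from that site, and we add up the increments. Otherwise \eqref{osc} is trivial.

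\subsection{The amplitude}
The function $G$ is singular on the boundary of $\Sigma$, so we modify it there.

\begin{lemma}\label{amp}
For each $\alpha\in(0,\ka/2)$ there is a smooth function $H$ on $\Sigma$, with $G\le H\le G+\alpha$ and $H=G$ on $\{G\ge\ka/8\}$, such that for large $N$
\begin{equation}\label{H-ineq}
(\cL-\Delta)H\ge c\,\cE-C/n-\alpha\one\{G<\ka\}.
\end{equation}
The constants $c,C$ do not depend on $\alpha$.
\end{lemma}

In particular, for levels $g\ge\ka$ the inequalities $H\ge g$ and $G\ge g$ are equivalent. We use this without further comment.

\begin{proof}
On the positive orthant,
\[
\partial^2G(v)[w,w]=-G(v)\Big[\sum_ka_k(w_k/v_k)^2-\Big(\sum_ka_kw_k/v_k\Big)^2\Big].
\]
The bracket vanishes only if $w$ is parallel to $v$. So $G$ is uniformly concave along $\Sigma$ on the compact set $\{G\ge\ka/16\}$.

For $\eta>0$ let $G_\eta(v)=G(v+\eta(1,1,1))$. This function is smooth and concave on $\Sigma$, and it decreases uniformly to $G$ as $\eta\downarrow0$. The ratios $f_k/v_k$ are bounded, $\sum_ka_kf_k/v_k=0$, and $G_\eta\le C(v_k+\eta)^{a_k}$ for each $k$. Therefore
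\[
|\partial G_\eta\cdot f|=G_\eta\Big|\sum_ka_k\frac{\eta}{v_k+\eta}\,\frac{f_k}{v_k}\Big|\le C\sum_k\eta^{a_k}.
\]
Take a smooth $\zeta:\Sigma\to[0,1]$ that equals $1$ on $\{G\ge\ka/8\}$ and is supported in $\{G>\ka/16\}$. Set $H=\zeta G+(1-\zeta)G_\eta$. As $\eta\to0$, we have $H\to G$ in $C^2$ on $\{G\ge\ka/16\}$. So for small $\eta$, the function $H$ is concave on $\Sigma$, it is uniformly concave on $\{G\ge\ka/16\}$ with a constant independent of $\eta$, and
\[
G\le H\le G+\alpha,\qquad D^{-1}|\partial H\cdot f|\le\alpha/2 .
\]
If $G(v)\ge\ka/8$ and $w\in\Sigma$, the first half of the segment from $v$ to $w$ lies in $\{G\ge\ka/16\}$. Hence
\[
H(v)+\partial H(v)\cdot(w-v)-H(w)\ge c\,|w-v|^2\,\one\{G(v)\ge\ka/8\}.
\]
Summing over the neighbors of a site gives $\partial H\cdot\Delta u-\Delta H\ge c\,\cE$. Now apply \eqref{taylor}. Where $G\ge\ka$, we have $\partial H\cdot f=0$, and the remainder involves only derivatives of $G$. Elsewhere the remainder is at most $\alpha/2$ for large $N$.
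\end{proof}

\subsection{The phase gradient}
Let $1/\omega(g)$ be the period of the orbit $\{G=g\}$. On $\{0<G<1\}$ there is a smooth phase $\theta$ with values in $\mathbb R/\Z$ such that
\begin{equation}\label{angle}
f\cdot\partial\theta=\omega(G).
\end{equation}
Namely, $\theta$ is the time since the orbit crossed a fixed ray from $a$, divided by the period. By Proposition \ref{period}, $\omega'>0$ on $(0,1)$.

Fix a smooth nondecreasing function $\Psi$ on $[0,1]$ with $\Psi(g)\le g$, which vanishes on $[0,\ka/3]$, equals $g$ on $[\ka/2,1-\ka/2]$, and is constant near $1$. Set
\[
\Omega=\Psi(G),\qquad \vartheta=\frac{\Psi'(G)}{\omega'(G)}\,\partial\theta,\qquad p_e(x)=D\,\vartheta(u(x))\cdot\nabla_eu(x).
\]
Both $\Omega$ and $\vartheta$ extend smoothly to $\Sigma$ and vanish on $\{G\le\ka/3\}$. Also $\Omega\le H$, and
\begin{equation}\label{p-bound}
p_e(x)^2\le CD^2\cE(x),\qquad (\nabla_e\Omega(x))^2\le C\big(\cE(x)+\cE(x+e)\big).
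\end{equation}
The next lemma says that an amplitude gradient is a source for the phase gradient.

\begin{lemma}\label{phase}
Let $\cE^*(x)=\sum_{y\in B(x,2)}\cE(y)$. Then
\[
(\cL-\Delta)\Omega=O(\cE^*+1/n),\qquad (\cL-\Delta)p_e=\nabla_e\Omega+O(\cE^*+1/n).
\]
\end{lemma}

\begin{proof}
If $G<\ka/4$ throughout $B(x,2)$, then every term vanishes except possibly the remainder in \eqref{taylor}. Otherwise, by \eqref{osc}, a product of two increments of $u$ in $B(x,2)$ is $O(\cE^*(x))$, and we may discard such products. The first identity then follows from $\partial\Omega\cdot f=0$ and Taylor's formula.

For the second, differentiate \eqref{angle} in a direction $w$ and multiply by the first integral $\Psi'(G)/\omega'(G)$. This gives
\[
(\partial\vartheta\,f)\cdot w+\vartheta\cdot(\partial f\,w)=\partial\Omega\cdot w .
\]
Taking $w=\nabla_eu(x)$, we see that the terms of \eqref{taylor} which contain $f$ contribute $\nabla_e\Omega(x)+O(\cE^*(x))$ to $\cL p_e(x)$. The terms which contain $\Delta u$ contribute
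\[
D(\partial\vartheta\,\Delta u)\cdot\nabla_eu+D\,\vartheta\cdot\Delta\nabla_eu=\Delta p_e+O(\cE^*).\qedhere
\]
\end{proof}

\section{Proof of the Main Result (Theorem \ref{main})}\label{proof}

To profit from \eqref{H-ineq} we need a lower bound on the time average of $\cE$. It comes from the following inequality, which is proved in Section \ref{diss}.

\begin{lemma}[Dissipation inequality]\label{key}
Let $K\ge1$. Suppose that $d\le4$, or that $D$ is below a positive constant depending on $K$, $d$, $\ka$ and the rates. Then there are $R$ and $C'$, independent of $N$, and for large $N$ a local field $F$, with the following properties. The value $F(x)$ depends only on $u$ in $B(x,R)$, and
\[
|F|\le C'n^{-1/2},\qquad |\delta F|\le C'n^{-5/4}.
\]
For every configuration and every ball $B=B(x,r)$ with $r\ge R$,
\begin{equation}\label{key-ineq}
\sum_{y\in B}\cL F(y)\ge\frac Kn\,\#\{y\in B:\ka\le G(y)\le1-\ka\}-\frac{|B|}n-\sum_{y\in B(x,2r)}\cE(y).
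\end{equation}
\end{lemma}

We use the time scales $\tau_j=2^{20j}$ for $j_0\le j\le J$, where $J$ is the largest integer with $\tau_J\le n^{4/5}$. Thus $\tau_j^{3/5}$ and $\tau_j^{3/4}$ are integers, and
\begin{equation}\label{top}
2^{-25}n\le\tau_J^{5/4}\le n .
\end{equation}
The parameters $j_0\ge1$ and $K$ will be fixed in Propositions \ref{spread} and \ref{gain}. They depend on the same quantities as $c,C$, and these constants do not depend on them. We then take $H$ from Lemma \ref{amp} with $\alpha=\tau_{j_0}^{-2}$, and $F$ from Lemma \ref{key}. The condition on $D$ in Lemma \ref{key} defines $D_0$. Finally, $N$ is taken large.

\subsection{Estimating the martingale terms}
Given a scale $\tau=\tau_j$, let $q_t(y)$ be the transition probability from $0$ to $y$ of the random walk with generator $\Delta$, killed when it leaves $B(0,\tau^{3/5})$. Put $Q_th(x)=\sum_yq_t(y)h(x+y)$. This operator commutes with translations. The walk is killed before time $\tau$ with probability at most $C\exp(-c\tau^{1/5})$. Together with the local limit theorem, this gives, for large $j_0$ and $0\le t\le\tau$,
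\begin{gather}
1-\sum_yq_t(y)\le\tau^{-1},\qquad \sum_yq_t(y)^2\le C(1+t)^{-1/2},\label{q1}\\
q_t(y)\ge c\,\tau^{-d/2}\quad\text{if }t\ge\tau/2\text{ and }y\in B(0,2\tau^{1/2}).\label{q2}
\end{gather}

For a local field $h$, let $M^h_t=h_t-h_0-\int_0^t(\cL h)_s\,ds$. Write $(T-\tau)^+=\max\{T-\tau,0\}$. If $|h|\le C$ and $(T-\tau)^+\le t_1\le t_2\le T$, then It\^o's formula gives
\begin{equation}\label{duhamel}
Q_{T-t_2}h_{t_2}-Q_{T-t_1}h_{t_1}=\int_{t_1}^{t_2}Q_{T-s}[(\cL-\Delta)h]_s\,ds+\int_{t_1}^{t_2}Q_{T-s}\,dM^h_s+O(1/\tau).
\end{equation}
The last term accounts for the mass removed by killing.

To each point $(T,x)\in N^{-1}\N\times\Z^d$ we attach the following martingales, defined for $t\le T$:
\[
\int_{(T-\tau_j)^+}^t\big(Q_{T-s}\,dM^h_s\big)(x),\qquad\qquad M^F_t(x)-M^F_{(T-\tau_J)^+}(x).
\]
In the first one, $j$ ranges over $j_0\le j\le J$, the kernel is that of the scale $\tau_j$, and $h$ is $H$ or one of the $p_e$. We call $(T,x)$ \emph{calm} if all these martingales stay within $[-n^{-1/4},n^{-1/4}]$. A space-time set is calm if all its points in $N^{-1}\N\times\Z^d$ are calm.

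Each such martingale $\cM$ satisfies
\begin{equation}\label{bracket}
|\delta\cM|\le C''/n,\qquad \langle\cM\rangle\le C''n^{-3/5},
\end{equation}
with $C''$ independent of $N$. Indeed, for the first kind, the predictable quadratic variation is at most a constant times
\[
n^{-1}\int_0^{\tau_j}\sum_yq_s(y)^2\,ds\le Cn^{-1}\tau_J^{1/2}.
\]
For the second kind it is at most a constant times $\tau_J\cdot n\cdot n^{-5/2}$. Moreover, $\cM$ jumps only at transitions that take place in $[T-\tau_J,T]\times B(x,\tau_J^{3/4})$.

Fix a base point $x_*$, let $e_1$ be the first coordinate vector, and put $x_m=x_*+\frac14m\tau_J^{3/4}e_1$. We call the block $(m,i)\in\Z\times\N$ \emph{open} if
\[
[2i\tau_J,2(i+1)\tau_J]\times B(x_m,41\tau_J^{3/4})
\]
is calm, and \emph{closed} otherwise.

\begin{lemma}\label{closed}
For every initial configuration, any $k$ blocks at mutual distance greater than $400$ are all closed with probability at most $\exp(-kn^{1/20}/2)$.
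\end{lemma}

\begin{proof}
Choose a sign and one of the martingales in each block. There are at most $N^{Ck}$ choices. Stop each signed martingale when it first exceeds $n^{-1/4}$, and let $\cM$ be their sum. The space-time regions of the blocks are disjoint, so the summands have no common jumps. Hence $|\delta\cM|\le C''/n$ and $\langle\cM\rangle\le kC''n^{-3/5}$.

Since $e^z-1-z\le z^2$ for $|z|\le1$, the process $\exp(n^{3/10}\cM-n^{3/5}\langle\cM\rangle)$ is a supermartingale. So $\cM$ reaches $kn^{-1/4}$ with probability at most $\exp(kC''-kn^{1/20})$. A union bound finishes the proof.
\end{proof}

Let $(T,x)$ be calm, $\tau=\tau_j$, and $(T-\tau)^+\le t_1\le t_2\le T$. Suppose that
\begin{equation}\label{pos}
\text{either }j=j_0,\quad\text{or}\quad G\ge\ka\ \text{ on }[t_1,t_2]\times B(x,\tau^{3/5}).
\end{equation}
We insert \eqref{H-ineq} into \eqref{duhamel}. Each of $\tau/n$, $n^{-1/4}$ and $\alpha\tau_{j_0}$ is at most $\tau^{-1/4}$. Therefore
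\begin{equation}\label{D1}
Q_{T-t_2}H_{t_2}(x)\ge Q_{T-t_1}H_{t_1}(x)+c\int_{t_1}^{t_2}Q_{T-s}\cE_s(x)\,ds-C\tau^{-1/4}.
\end{equation}
In the same way, Lemma \ref{phase} and the bound $|p_e|\le C$ give
\begin{equation}\label{D2}
\Big|\int_{t_1}^{t_2}Q_{T-s}\nabla_e\Omega_s(x)\,ds\Big|\le C+C\int_{t_1}^{t_2}Q_{T-s}\cE^*_s(x)\,ds .
\end{equation}
The next two subsections are deterministic consequences of calmness.

\subsection{Estimating the loss, Spreading of the Amplitude}

\begin{proposition}\label{spread}
There is a constant $A$ such that the following holds if $j_0$ is large enough. The levels
\[
\ka_j=\ka+A\tau_{j_0}^{-1/4}+2^{20}A\sum_{j_0\le i<j}\tau_i^{-1/4}
\]
are at most $2\ka$. Let $j_0\le j\le J$, $\tau=\tau_j$, $t_0\in\N$ and $g\in[\ka_j,1-\ka]$. Suppose that $[t_0,t_0+\tau]\times B(z,40\tau^{3/4})$ is calm and that $G_{t_0}\ge g$ on $B(z,3\tau^{3/5})$. Then $G\ge g-A\tau^{-1/4}$ on both of the sets
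\[
\text{\rm(a)}\quad[t_0,t_0+\tau]\times B(z,\tau^{3/5}),\qquad\qquad\text{\rm(b)}\quad\{t_0+\tau\}\times B(z,\tau^{3/4}).
\]
\end{proposition}

\begin{proof}
We use induction on $j$. We count time from $t_0$ and write $B(r)=B(z,r)$. The constants $C_1,C_2$ below do not depend on $j$, $j_0$ or $A$. So we may first take $A=\max\{C_1,C_2\}$, and then take $j_0$ so large that $\ka_j\le2\ka$. Note that $\ka_j-A\tau_j^{-1/4}\ge\ka$.

\emph{Step 1: positivity.} Let $j>j_0$. We claim that
\begin{equation}\label{apriori}
G\ge\ka\quad\text{on }[0,\tau]\times B(2\tau^{3/5})\ \text{ and on }[\tau/2,\tau]\times B(2\tau^{3/4}).
\end{equation}
Put $\sigma=\tau_{j-1}=2^{-20}\tau$ and $r_i=3\tau^{3/5}+i(\sigma^{3/4}-3\sigma^{3/5})$. Suppose that for some $i<2^{20}$,
\[
G_{i\sigma}\ge g-iA\sigma^{-1/4}\quad\text{on }B(r_i).
\]
This holds for $i=0$. The level on the right is at least $\ka_{j-1}$, and $r_i+40\sigma^{3/4}\le40\tau^{3/4}$. So the induction hypothesis applies at time $i\sigma$ to every center in $B(r_i-3\sigma^{3/5})$. Part (b) gives the displayed bound for $i+1$. Part (a) gives $G\ge\ka$ on $[i\sigma,(i+1)\sigma]\times B(r_i-2\sigma^{3/5})$. The last radius is always at least $2\tau^{3/5}$, and for $i\ge2^{19}$ it is at least $2^{18}\sigma^{3/4}=8\tau^{3/4}$. This proves \eqref{apriori}. Whether $j=j_0$ or not, \eqref{pos} now holds in each use of \eqref{D1} below.

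\emph{Step 2: proof of (a).} Let $t\in[0,\tau]$ and $x\in B(\tau^{3/5})$. Choose $T\le\tau$ in $N^{-1}\N$ with $0\le T-t\le1/N$. Then $|Q_{T-t}H_t-H_t|\le C/N$. By \eqref{D1} on $[0,t]$ and \eqref{q1},
\begin{equation}\label{step2}
H_t(x)\ge g-C_1\tau^{-1/4}.
\end{equation}

\emph{Step 3: proof of (b).} Since $0\le H\le2$, \eqref{D1} with $T=\tau$ gives
\[
\int_{\tau/2}^\tau Q_{\tau-s}\cE_s(x)\,ds\le C\qquad\text{for }x\in B(\tau^{3/4}+2).
\]
Consider the average
\[
\bar\Omega(x)=\frac2\tau\int_{\tau/2}^\tau Q_{\tau-s}\Omega_s(x)\,ds .
\]
By \eqref{D2}, $|\nabla_e\bar\Omega|\le C/\tau$ on $B(\tau^{3/4})$ for every $e$. The level in \eqref{step2} lies in $[\ka,1-\ka]$, where $\Psi$ is the identity, and $\Psi$ is nondecreasing. So \eqref{step2} also holds for $\Omega$, and $\bar\Omega(z)\ge g-C\tau^{-1/4}$. Each point of $B(\tau^{3/4})$ is at most $d\tau^{3/4}$ steps from $z$. Hence $\bar\Omega\ge g-C\tau^{-1/4}$ on this whole ball.

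Finally, let $x\in B(\tau^{3/4})$ and $s\in[\tau/2,\tau]$. By \eqref{D1} on $[s,\tau]$ and $H\ge\Omega$,
\[
H_\tau(x)\ge Q_{\tau-s}\Omega_s(x)-C\tau^{-1/4}.
\]
Averaging over $s$ gives $H_\tau(x)\ge g-C_2\tau^{-1/4}$.
\end{proof}

\subsection{Estimating the gain}
At the largest scale, the dissipation inequality more than repays the loss in Proposition \ref{spread}.

\begin{proposition}\label{gain}
Let $K$ be large enough, and put $\tau=\tau_J$ and $\gamma=4\tau/(\ka n)$. Let $t_0\in\N$ and $g\in[3\ka,1-2\ka]$. Suppose that $[t_0,t_0+2\tau]\times B(z,41\tau^{3/4})$ is calm and that $G_{t_0}\ge g$ on $B(z,3\tau^{3/5})$. Then
\[
G_{t_0+2\tau}\ge g+\gamma\ \text{ on }B(z,\tau^{3/4}/2),\qquad G_t(z)\ge g-\ka\ \text{ for }t\in[t_0,t_0+2\tau].
\]
\end{proposition}

\begin{proof}
Put $T=t_0+2\tau$ and $g'=g-2A\tau^{-1/4}$. Apply Proposition \ref{spread} at time $t_0$, and again at time $t_0+\tau$ to all centers in $B(z,\tau^{3/4}-3\tau^{3/5})$. This gives the bound on $G_t(z)$, and also
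\begin{equation}\label{floor}
G\ge g'\ge\ka\quad\text{on }[T-\tau,T]\times B(z,\tau^{3/4}-2\tau^{3/5}).
\end{equation}
Fix $x\in B(z,\tau^{3/4}/2)$. By \eqref{floor}, we may use \eqref{D1} at $(T,x)$. Let $B=B(x,\tau^{1/2})$ and $I=[T-\tau,T-\tau/2]$.

Suppose first that at some time $s\in I$ we have $G_s>1-\ka\ge g+\ka$ on at least half of $B$. By \eqref{q1}, \eqref{q2} and \eqref{floor},
\[
Q_{T-s}H_s(x)\ge g'-\tau^{-1}+c\ka .
\]
Then \eqref{D1} on $[s,T]$ gives $H_T(x)\ge g+c\ka/2$ for large $N$. This suffices, because $\gamma\to0$ as $N\to\infty$.

Otherwise, at every time in $I$ we have $\ka\le G\le1-\ka$ on at least half of $B$. For $y\in B$, calmness and \eqref{top} give
\[
\int_I(\cL F)_s(y)\,ds\le2C'n^{-1/2}+2n^{-1/4}\le\tau/n .
\]
Integrating \eqref{key-ineq} over $I$, we obtain for $K\ge12$
\[
\int_I\sum_{y\in B(x,2\tau^{1/2})}\cE_s(y)\,ds\ge|B|\,\frac\tau n\Big(\frac K4-\frac32\Big)\ge\frac{K\tau}{8n}\,\tau^{d/2}.
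\]
By \eqref{q2}, $\int_IQ_{T-s}\cE_s(x)\,ds\ge cK\tau/n$. Now \eqref{D1} on $[T-\tau,T]$ and \eqref{floor} give
\[
H_T(x)\ge g+cK\tau/n-C\tau^{-1/4}.
\]
By \eqref{top}, $\tau^{-1/4}\le2^{25}\tau/n$. We choose $K$ so large that the right side is at least $g+\gamma$.
\end{proof}

\subsection{Conclusion}
We use the standard contour estimate for dependent oriented percolation.

\begin{lemma}[{\cite[Appendix]{D95}}]\label{perc}
For each $M$ there are $c_M,C_M>0$ with the following property. Let the points $(m,i)\in\Z\times\N$ with $m+i$ even be open or closed at random. Suppose that, for every $k$, any $k$ points at mutual distance greater than $M$ are all closed with probability at most $\mathsf p^k$. Then, with probability at least $1-C_M\mathsf p^{c_M}$, there is an infinite open path from $(0,0)$ with steps $(\pm1,1)$.
\end{lemma}

Write $\tau=\tau_J$. Suppose that the blocks $(m_0,0),(m_1,1),\dots,(m_l,l)$ are open, that $|m_{i+1}-m_i|=1$, and that $G_0\ge3\ka$ on $B(x_{m_0},3\tau^{3/5})$. The ball $B(x_{m_{i+1}},3\tau^{3/5})$ is contained in $B(x_{m_i},\tau^{3/4}/2)$. So Proposition \ref{gain} shows inductively that $G_{2i\tau}\ge\min\{3\ka+i\gamma,1-2\ka\}$ on $B(x_{m_i},3\tau^{3/5})$ for $i\le l$. Its second assertion then gives
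\begin{equation}\label{path}
G_t(x_{m_l})\ge\min\{2\ka+l\gamma,\,1-3\ka\}\qquad\text{for }t\in[2l\tau,2(l+1)\tau].
\end{equation}

To prove (i), choose $\ka\le\varepsilon/3$ so small that $G(v)\ge1-3\ka$ implies $|v-a|\le\varepsilon$. Initially $G\ge3\ka$ everywhere. In the present units, the times in (i) satisfy $t\ge\ka n$. So $l=\lfloor t/(2\tau)\rfloor$ satisfies $l\gamma\ge1$. Take $x_*=x$ and run the percolation backwards in time: call the point $(m,i)$ open if $i>l$ or if the block $(m,l-i)$ is open. By Lemmas \ref{closed} and \ref{perc}, an open path of blocks from time $0$ to the block $(0,l)$ exists except with probability
\[
C\exp(-cn^{1/20})\le\exp(-N^{1/30}).
\]
When it exists, \eqref{path} gives $G_t(x)\ge1-3\ka$. This proves (i).

To prove (ii), take $x_*=0$, and let $V=B(0,3\tau^{3/5})$ and $L=N|V|$. Choose a box containing $V$, all three species, and at least $9L$ particles. Some species $k$ has at least $3L$ particles in the box. Exchanges can bring any two particles of the box to the same site. So finitely many transitions turn $2L$ particles of species $k$ into species $k-1$, and then $L$ of those into species $k-2$. Further exchanges place at least $\lfloor N/3\rfloor$ particles of each species at every site of $V$.

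With positive probability these transitions occur in order during the first unit of time, and no other transition involves the box. Then $G\ge1/4\ge3\ka$ on $V$. Restart the process at that time. By Lemmas \ref{closed} and \ref{perc}, with positive probability there is an infinite open path from $(0,0)$. On this event \eqref{path} shows that at every time there is a site with $G>0$, and such a site carries all three species. This completes the proof of Theorem \ref{main}. \qed

\section{The Dissipation Inequality (Proof of Lemma \ref{key})}\label{diss}

By Lemma \ref{phase}, up to errors, the amplitude gradient solves a heat equation driven by noise, and it is the source term in the heat equation for the phase gradient. We exploit this at each dyadic length scale and then sum over scales.

Fix a nonzero $\varphi\in C_c^\infty((-1,1)^d)$ which is odd in the first variable. For $\vr$ a power of $2$, let $\varphi_\vr(y)=\vr^{-d}\varphi(y/\vr)$. For a local field $h$ and $j=0,1,2$, put
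\[
h^{(j)}(x)=\sum_y\psi_{\vr,j}(y)\,h(x+y),\qquad \psi_{\vr,j}=\vr^{2j}\Delta^j\varphi_\vr .
\]
We write $p=p_{e_1}$ and
\[
\mathcal S_\vr=\sum_{j=0}^2\big(p^{(j)}\big)^2,\qquad \cE_\vr(x)=\sum_{y\in B(x,\vr+4)}\cE(y).
\]

\begin{lemma}\label{bessel}
There is a constant $C_0$, independent of $r$, such that
\[
\sum_{y\in B(x,r)}\ \sum_{\vr\le r-4}\mathcal S_\vr(y)\le C_0D^2\sum_{y\in B(x,2r)}\cE(y).
\]
\end{lemma}

\begin{proof}
Each $\psi=\psi_{\vr,j}$ has sum zero and is supported in $B(0,\vr+2)$. It satisfies $\|\psi\|_{\ell^1}\le C$ and $\|\nabla_e\psi\|_{\ell^1}\le C/\vr$. So its Fourier transform at $\xi\in[-\pi,\pi]^d$ is bounded by $C\min\{\vr|\xi|,(\vr|\xi|)^{-1}\}$. The squares of these bounds have a bounded sum over dyadic $\vr$. Apply Plancherel's identity to $p\one_{B(x,2r)}$, and use \eqref{p-bound}.
\end{proof}

\begin{lemma}\label{onescale}
There is a constant $\vr_0$ such that, for each dyadic $\vr\ge\vr_0$ and large $N$, there is a local field $F_\vr$ with the following properties. The value $F_\vr(x)$ depends only on $u$ in $B(x,\vr+4)$, we have $|F_\vr|\le C_\vr n^{-1/2}$ and $|\delta F_\vr|\le C_\vr n^{-5/4}$, and
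\begin{equation}\label{one-ineq}
\cL F_\vr\ge\frac{c\,\vr^{4-d}}n\,\one\{\ka\le G\le1-\ka\}-6\mathcal S_\vr-C_\vr n^{-1/4}\Big(\cE_\vr+\frac1n\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $b=\nabla_{e_1}\Omega$, and define
\[
Y=p^{(0)},\qquad W=\vr^2b^{(0)}-p^{(1)},\qquad Z=W^2+WY+Y^2 .
\]
Then $Z^{1/2}$ is a norm of the vector $(W,Y)$. It changes by at most $C_\vr/N$ in a transition, and $Z\le C_\vr\cE_\vr$ by \eqref{p-bound}. By Lemma \ref{phase} and summation by parts, up to errors $O_\vr(\cE_\vr+1/n)$,
\begin{align*}
\cL Y&=\vr^{-2}p^{(1)}+b^{(0)}=\vr^{-2}\big(W+2p^{(1)}\big),\\
\cL W&=b^{(1)}-\big(\vr^{-2}p^{(2)}+b^{(1)}\big)=-\vr^{-2}p^{(2)}.
\end{align*}
Let $\Gamma=\sum(\text{rate})(\delta W)^2$, where the sum is over all transitions. Since $Z$ is a quadratic form with $Z\ge W^2/2$,
\[
\cL Z\ge(2W+Y)\cL W+(W+2Y)\cL Y+\Gamma/2 .
\]
Completing the square in $W$, and recalling that $Y=p^{(0)}$, gives
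\begin{align*}
-(2W+Y)p^{(2)}+(W+2Y)\big(W+2p^{(1)}\big)
&\ge-\big(Y+p^{(1)}-p^{(2)}\big)^2+4Yp^{(1)}-Yp^{(2)}\\
&\ge-6\mathcal S_\vr .
\end{align*}
Therefore
\begin{equation}\label{Z-ineq}
\vr^2\cL Z\ge\frac{\vr^2}2\Gamma-6\mathcal S_\vr-C_\vr Z^{1/2}\Big(\cE_\vr+\frac1n\Big).
\end{equation}

Fix a smooth function $\chi$ with $0\le\chi'\le1$, which is the identity on $[0,1]$ and is constant on $[2,\infty)$. Set
\[
F_\vr=\vr^2n^{-1/2}\chi(n^{1/2}Z).
\]
If $Z>3n^{-1/2}$, then no transition changes $F_\vr$. Otherwise $|\delta Z|\le C_\vr n^{-1/4}/N$. This gives the bounds on $F_\vr$ and $\delta F_\vr$. With Taylor's formula it also gives
\begin{equation}\label{chain}
\cL F_\vr=\chi'(n^{1/2}Z)\,\vr^2\cL Z+O_\vr(1/n).
\end{equation}
We prove \eqref{one-ineq} at a site $x$ by considering two cases.

Suppose that $\cE_\vr(x)\ge n^{-3/4}$. Then $1/n\le n^{-1/4}\cE_\vr$, so the last term of \eqref{one-ineq} absorbs both the indicator term and the error in \eqref{chain}. Since $\Gamma\ge0$ and $\chi'(n^{1/2}Z)Z^{1/2}\le2n^{-1/4}$, the inequality follows from \eqref{Z-ineq}.

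Suppose that $\cE_\vr(x)<n^{-3/4}$. Then $Z\le C_\vr n^{-3/4}$, so $F_\vr=\vr^2Z$ before and after any transition, and $\cL F_\vr=\vr^2\cL Z$. By \eqref{Z-ineq}, it remains to show that
\begin{equation}\label{noise}
\Gamma\ge c\,\vr^{2-d}/n\qquad\text{if }\ka\le G(x)\le1-\ka .
\end{equation}
By \eqref{osc}, for large $N$ we have $3\ka/4\le G\le1-3\ka/4$ throughout $B(x,\vr+4)$. On this part of $\Sigma$, the function $\Omega$ equals $G$, each reaction $S_k+S_{k+1}\to2S_k$ has rate at least $cN/D$, and
\[
\sum_k\big(\partial G\cdot(\fe_k-\fe_{k+1})\big)^2\ge c ,
\]
because $a$ is the only critical point of $G$. Such a reaction at the site $x+y$, with $y\in B(0,\vr+4)$, changes $W(x)$ by
\[
\delta W=\frac1N\Big[\vr^2\big(\varphi_\vr(y-e_1)-\varphi_\vr(y)\big)\,\partial G\cdot(\fe_k-\fe_{k+1})+O(\vr^{-d})\Big].
\]
Here the error contains the change of $p^{(1)}$ and the Taylor remainder of $G$. For large $\vr$, we have $\sum_y(\varphi_\vr(y-e_1)-\varphi_\vr(y))^2\ge c\vr^{-d-2}$. Summing over $y$ and $k$ gives $n\Gamma\ge c\vr^{2-d}-C\vr^{-d}$. This implies \eqref{noise} for $\vr\ge\vr_0$.
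\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
For a dyadic $\vr_1\ge\vr_0$, put $R=\vr_1+4$ and
\[
F=\frac1{12C_0D^2}\sum_{\vr_0\le\vr\le\vr_1}F_\vr .
\]
Sum \eqref{one-ineq} over $\vr$ and over $B=B(x,r)$. By Lemma \ref{bessel}, the terms $\mathcal S_\vr$ cost at most $\frac12\sum_{B(x,2r)}\cE$. For large $N$, the terms with the factor $n^{-1/4}$ cost at most $\frac12\sum_{B(x,2r)}\cE+|B|/n$. This proves \eqref{key-ineq} with $K$ replaced by
\[
c\,D^{-2}\sum_{\vr_0\le\vr\le\vr_1}\vr^{4-d}.
\]
If $d\le4$, this number exceeds $K$ for large $\vr_1$. In any dimension, it exceeds $K$ for small $D$.
\end{proof}

\section{Appendix: Monotonicity of the Period}\label{appen}

For the predator-prey equations, the monotonicity of the period was proved by Rothe \cite{Ro} through its Laplace transform. The same method applies to \eqref{ode}.

\begin{proposition}\label{period}
The frequency $\omega$ is smooth on $(0,1)$, and $\omega'>0$.
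\end{proposition}

\begin{proof}
Smoothness follows from the implicit function theorem. In the coordinates $y_j=\log(v_j/v_3)$, $j=1,2$,
\[
E:=-\log G=\log(1+e^{y_1}+e^{y_2})-a_1y_1-a_2y_2+\text{const},
\]
and \eqref{ode} becomes $\dot y_1=\beta\,\partial E/\partial y_2$, $\dot y_2=-\beta\,\partial E/\partial y_1$. Also $dy_1dy_2=dv_1dv_2/(v_1v_2v_3)$. Let $\mathcal T(h)=1/\omega(e^{-h})$ be the period of the orbit $\{E=h\}$. By the coarea formula and Dirichlet's integral, for $s>0$,
\[
\beta\int_0^\infty e^{-sh}\mathcal T(h)\,dh=\int_{\mathbb R^2}e^{-sE}dy=\frac1{\Gamma(s)}\prod_ka_k^{-a_ks}\,\Gamma(a_ks),
\]
where $\Gamma$ now denotes Euler's function. Binet's formula states that
\[
\log\Gamma(z)=\Big(z-\frac12\Big)\log z-z+\frac12\log2\pi+\int_0^\infty e^{-zh}\phi(h)\,\frac{dh}h,
\]
where $\phi(h)=\frac12-\frac1h+\frac1{e^h-1}$. Hence, with $\mathcal T_0=2\pi/(\beta\sqrt{a_1a_2a_3})$,
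\[
\int_0^\infty e^{-sh}\mathcal T(h)\,dh=\frac{\mathcal T_0}s\exp\Big(\int_0^\infty e^{-sh}w(h)\,dh\Big),\qquad w(h)=\frac1h\Big(\sum_k\phi(h/a_k)-\phi(h)\Big).
\]
We have $\phi(0+)=0$ and $\phi'(h)=h^{-2}-(2\sinh(h/2))^{-2}>0$. Since $a_k<1$, the bounded continuous function $w$ is positive on $(0,\infty)$. Expand the exponential and invert the Laplace transform. With $w^{*m}$ denoting the $m$-fold convolution, this gives
\[
\mathcal T(h)=\mathcal T_0\Big(1+\int_0^h\sum_{m\ge1}\frac{w^{*m}(h')}{m!}\,dh'\Big).
\]
So $\mathcal T'\ge\mathcal T_0w>0$, which is the assertion.
\end{proof}

\end{document}
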